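\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{The discrete mKdV equation beyond square summable data: density and maximal amplitude of the soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the plus type discrete mKdV equation and its complex form. The $N$-soliton solutions given by the Riemann-Hilbert problem with zeros are shown to be dense in $\ell^p$ for $2<p<\infty$, though not in $\ell^2$. We then find the largest amplitude reached at time $t$ from initial data of $\ell^p$ norm less than $R$. Its logarithm is $(\frac12+o(1))R^2(4t)^{1-2/p}$. For real solutions the exponent is the same, and the constant is determined within a factor $2^{1-2/p}$. In particular, generic solutions with arbitrarily small $\ell^p$ data are unbounded.
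\end{abstract}

\section{Introduction}
The plus type discrete mKdV (dmKdV) equation
\begin{equation}\label{a1}
\dot u_n=(1+|u_n|^2)(u_{n+1}-u_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
is one of the integrable lattices found by Ablowitz and Ladik \cite{AL,APT}. We write the modulus in order to include complex $u$, for which $u_n=i^nq_n$ gives the focusing integrable discrete NLS equation. The mass
$$\M(u)=\sum_n\log(1+|u_n|^2)$$
is conserved, so a solution with $\ell^2$ data is global and bounded by $e^{\M/2}$.

Equation (\ref{a1}) is the compatibility condition of
\begin{equation}\label{a2}
\begin{aligned}
\phi(n+1)&=V_nZ\phi(n),\\
\phi_t(n)&=\left[(k+i\im (u_n\bar u_{n-1}))\sigma_3+Q_n+Z^{-1}Q_{n-1}Z\right]\phi(n),
\end{aligned}
\end{equation}
where $Z=\diag(z,1)$, $k=\frac12(z-z^{-1})$ and
$$Q_n=\begin{pmatrix}0&u_n\\-\bar u_n&0\end{pmatrix},\quad V_n=\gamma_n(I+Q_n),\quad \gamma_n=(1+|u_n|^2)^{-1/2}.$$
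On the unit circle $\T$ both equations preserve the Hermitian inner product.

Zhu, Geng and Kuang \cite{ZGK} obtained soliton solutions of the dmKdV equation from a Riemann-Hilbert (RH) problem with trivial jump and finitely many simple zeros. Long-time asymptotics with a nontrivial jump were later found for fixed data in weighted spaces \cite{Y,CFW}, and a soliton gas limit $N\to\infty$ was studied in \cite{CFWYZ}. The work closest to ours is that of Adriazola and Kevrekidis \cite{AK}. They show that the highest peak of an $N$-soliton with real spectrum and given mass is $\sinh(\M/2)$, and they pass to an infinite-order limit at bounded mass. The mass bound gives no information on a ball of $\ell^p$, $p>2$, and it does not tell how long a small wave needs to form a high peak. For the non-integrable discrete NLS equation, bounded data grow at most polynomially \cite{DSS}. Limits of soliton solutions of the KdV equation were studied in \cite{Lu,GKZ}.

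Here we determine the closure of the $N$-soliton solutions, and the size they can reach when $N$ is unrestricted.

\begin{theorem}\label{t1}
Let $2<p\le\infty$. Every $u\in\ell^1$ is the limit in $\ell^p$ of $N$-soliton potentials, which can be taken real if $u$ is real. This is false for $p=2$.
\end{theorem}

Let $G_p(R,t)$ be the supremum of $\|u(t)\|_\infty$ over all $N$ and all $N$-soliton solutions with $\|u(0)\|_p<R$. Let $G_p^{\mathbb R}(R,t)$ be the supremum over the real ones.

\begin{theorem}\label{t2}
Let $2<p<\infty$ and $R>0$. As $t\to+\infty$,
\begin{align}
&\log G_p(R,t)=\left(\tfrac12+o(1)\right)R^2(4t)^{1-2/p},\label{a3}\\
&\log G_p(R,t)\ge\log G_p^{\mathbb R}(R,t)\ge\left(\tfrac12+o(1)\right)R^2(2t)^{1-2/p}.\label{a4}
\end{align}
Equation (\ref{a1}) is globally well posed in $\ell^p$, and the suprema are unchanged if all complex, respectively real, data with $\|u(0)\|_p<R$ are admitted. Formulas (\ref{a3}) and (\ref{a4}) also hold for $p=\infty$, if $o(1)$ refers to the limit $t\to\infty$ followed by $R\to0$.
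\end{theorem}

\begin{corollary}\label{t3}
Let $2<p<\infty$. Every solution with $\ell^p$ data satisfies $\log^+\|u(t)\|_\infty=o(t^{1-2/p})$. Given any function $\omega(t)=o(t^{1-2/p})$, the data for which $\log\|u(t)\|_\infty>\omega(t)$ along a sequence $t\to\infty$ form a dense $G_\delta$ subset of real or complex $\ell^p$.
\end{corollary}

For comparison, the linearized equation amplifies $\ell^p$ data only by a factor of order $t^{1/2-1/p}$. We have not found the exact constant in the real case.

The paper is arranged as follows. Section 2 contains the spectral analysis and the proof of Theorem \ref{t1}. In section 3 we bound the amplitude by the initial mass in a light cone. In section 4 we construct solutions for which this bound is sharp. Section 5 combines these results and returns to the minus type equation.

\section{Soliton approximation of the dmKdV equation}
\subsection{The spectral analysis}
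We write $\langle f\rangle$ for the mean of $f$ over $\T$, and $x^\perp=(\bar x_2,-\bar x_1)^T$ for $x\in\mathbb C^2$. Let $u(0)\in\ell^1$. By mass conservation and Gronwall's inequality the flow is global and continuous in $\ell^1$. The Jost functions are defined by
\begin{equation}\label{b1}
\psi_+(n)=\diag(1,z)V_n^{-1}\psi_+(n+1),\qquad \psi_-(n+1)=V_nZ\psi_-(n),
\end{equation}
with $\psi_+\to e_1$ as $n\to+\infty$ and $\psi_-\to e_2$ as $n\to-\infty$. We recall their standard properties \cite{APT}. They are analytic in $|z|<1$, continuous in $|z|\le1$, and are unit vectors on $\T$. The functions $z^ne^{kt}\psi_+$ and $e^{-kt}\psi_-$ solve (\ref{a2}). Hence, with $\Psi=(\psi_+,\psi_-)$ and $e^\Theta=z^ne^{2kt}$, the functions
$$a=\det\Psi\quad(|z|\le1),\qquad b=e^{\Theta}\psi_-^\dag\psi_+\quad(|z|=1)$$
do not depend on $n$ and $t$. On $\T$ we have $|a|^2+|b|^2=1$ and
\begin{equation}\label{b2}
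\psi_+=a\psi_-^\perp+be^{-\Theta}\psi_-,\qquad \psi_-=-a\psi_+^\perp+\bar be^{\Theta}\psi_+ .
\end{equation}
In the disc, the maximum principle and Hadamard's inequality give
\begin{equation}\label{b3}
|a|\le\|\psi_\pm\|\le1 .
\end{equation}
Put $\nu_+(n)=\prod_{l\ge n}\gamma_l$ and $\nu_-(n)=\prod_{l<n}\gamma_l$. From (\ref{b1}), as $z\to0$,
\begin{equation}\label{b4}
\psi_+=\nu_+\begin{pmatrix}1+O(z)\\ \bar u_nz+O(z^2)\end{pmatrix},\quad
\psi_-=\nu_-\begin{pmatrix}u_{n-1}\\1\end{pmatrix}+O(z),\quad a(0)=e^{-\M/2}.
\end{equation}

If $u(0)\ne0$ is finitely supported, then $a$ is a polynomial and $b$ is a nonzero Laurent polynomial. In this case $\psi_\pm$ are analytic across $\T$ for all $t$, because the coefficients of (\ref{a2}) are analytic in $z\neq0$. The converse is the layer stripping of nonlinear Fourier analysis \cite{Ts,AMT}.

\begin{lemma}\label{l1}
Let $\alpha,\beta$ be polynomials with $|\alpha|^2+|\beta|^2=1$ on $\T$ and $\alpha(0)>0$, and let $n_0\in\mathbb Z$. There is a finitely supported potential, vanishing for $n<n_0$, with
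$$a=\alpha,\qquad b=z^{n_0+1}\beta,\qquad \bar u_{n_0}=\beta(0)/\alpha(0).$$
It is real if $\alpha,\beta$ have real coefficients.
\end{lemma}
\begin{proof}
Set $\psi_+(n_0)=(\alpha,z\beta)^T$ and define $u_{n_0}$ as stated. Then $\psi_+(n_0+1)=V_{n_0}(\alpha,\beta)^T$ has the same form. The maximal degree $d$ drops, since for $d\ge1$ the coefficient of $z^d$ in $|\alpha|^2+|\beta|^2$ vanishes. After at most $d+1$ steps we reach $e_1$.
\end{proof}

Let $u$ and $v$ be finitely supported, with data $(a,b)$ and $(a_v,b_v)$ at $t=0$, and let $K$ be large. Between the two pieces of $u+v_{\,\cdot-K}$ we have $\psi_-=(z^n\bar b,a)^T$ and $\psi_+=(a_v,z^{K-n}b_v)^T$ on $\T$. So this potential has the coefficient
\begin{equation}\label{b5}
b'=b\,a_v+z^K\bar a\,b_v .
\end{equation}

\subsection{RH problem with zeros and the soliton solutions}
By (\ref{b2}), $\Psi$ solves the RH problem
$$\Psi^\dag\Psi=\begin{pmatrix}1&\bar be^{\Theta}\\ be^{-\Theta}&1\end{pmatrix},\qquad |z|=1 .$$
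An \emph{$N$-soliton solution} is one for which $b=0$ and $a$ is a Blaschke product with $N$ simple zeros. Up to the choice of spectral parameter and normalization, this is the problem regularized in section 3 of \cite{ZGK}. The matrix $\Psi$ is then \emph{rational inner}: rational, analytic in the disc and unitary on $\T$. Such a matrix is a constant unitary matrix times a finite product of elementary factors
$$I+\Big(\frac{z-z_j}{1-\bar z_jz}-1\Big)P_j,$$
where the $P_j$ are orthogonal projections of rank one \cite{P}. We need the dressing construction in the following form.

\begin{lemma}\label{l2}
Let $\Xi$ be rational inner, with $\Xi(0)$ upper triangular with positive diagonal. Suppose that the zeros $z_j$ of $\det\Xi$ are simple, and that the null vectors $y_j$ of $\Xi(z_j)$ have no zero component. Then $\Xi$ is the matrix $\Psi$, at $n=t=0$, of an $N$-soliton solution. The solution is real if $\Xi$ has real coefficients.
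\end{lemma}
\begin{proof}
Let $\Psi(n)$ be the rational inner matrix with the same zeros, the null vectors $Z(z_j)^ny_j$, and the same type of normalization at $0$. The matrix $\Psi(n+1)Z\Psi(n)^{-1}Z^{-1}$ has removable singularities at the $z_j$ and at $0$. It is unitary on $\T$ and has determinant $1$, so it is constant. Its $(2,2)$ entry is positive, so it has the form $V_n$, and (\ref{b1}) holds.

As $n\to+\infty$ and $n\to-\infty$ the null directions tend exponentially to $e_2$ and $e_1$. Hence $\Psi(n)$ tends exponentially to $\diag(1,\det\Xi)$ and $\diag(\det\Xi,1)$. Thus $u\in\ell^1$, the columns of $\Psi$ are its Jost functions, and $b=0$. Reality follows from uniqueness.
\end{proof}

\subsection{Density of the soliton solutions}
To prove Theorem \ref{t1} we may assume that $u\neq0$ is finitely supported. We first make $b$ small by adding many weak pieces, in a recursion similar to that of Rudin and Shapiro \cite{Ru}. We then remove what is left of $b$.

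\emph{Reduction of $b$.} Fix $0<s\le\frac12$. By the Fej\'er-Riesz theorem there is a polynomial $\alpha$ without zeros in the closed disc, with $\alpha(0)>0$ and $|\alpha|^2=1-s^2|b|^2$ on $\T$. Lemma \ref{l1} gives a potential $v$ with data $(\alpha,sb)$. We have
\begin{equation}\label{b6}
\tfrac12s^2|b|^2\le-\log|\alpha|\le s^2|b|^2\quad\text{on }\T ,
\end{equation}
so $\M(v)\le2s^2$ and $\|v\|_2^2\le3s^2$. Replace $u$ by $u+v_{\,\cdot-K}$. By (\ref{b5}) the function $L=\log|b|\in L^2(\T)$ is replaced by
$$L'=L+\log|\alpha|+X,\qquad X=\log\left|1+sz^K\bar a/\alpha\right| .$$
Here $|X|\le Cs$. For $K>\deg a$ the function $z^K\bar a/\alpha$ extends analytically to the disc and vanishes at $0$, so $\langle X\rangle=0$. Expanding the logarithm and using the Riemann-Lebesgue lemma, we find $\langle XL\rangle\to0$ as $K\to\infty$. Since $|b|^2|L|\le1$, a large $K$ gives
$$\langle L'\rangle\le\langle L\rangle-\tfrac12s^2\langle|b|^2\rangle,\qquad \langle L'^2\rangle\le\langle L^2\rangle+Cs^2,$$
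with an absolute constant $C$.

Repeat this step $J=\lceil T/s^2\rceil$ times, and let $u^{(j)},b_j,L_j$ be the successive objects. As $L_0\le0$,
$$\frac T2\min_{j<J}\langle|b_j|^2\rangle\le-\langle L_J\rangle\le\left(\langle L_0^2\rangle+C(T+1)\right)^{1/2}.$$
So the minimum is as small as we wish for large $T$, uniformly in $s$. The added pieces have disjoint supports, hence $\|u^{(j)}-u\|_p\le\sqrt3\,sJ^{1/p}$. For fixed $T$ and $p>2$ this tends to $0$ with $s$. Thus $u$ is an $\ell^p$ limit of finitely supported potentials with $\langle|b|\rangle\to0$.

\emph{Removal of $b$.} Let $u$ be finitely supported, and take $\Psi$ at $n=t=0$. On $\T$ we have $\|\Psi\|^2=1+|b|$. Let $g$ be the outer function with $|g|^{-2}=1+|b|$ and $g(0)>0$. Then $\|g\Psi\|\le1$ in the disc.

The matrix Carath\'eodory theorem \cite{P,ABJK} states that every analytic contractive matrix function in the disc is a locally uniform limit of rational inner ones. Let $\Xi_j\to g\Psi$ be such a sequence. It can be obtained by applying the Schur algorithm to $\rho g\Psi$, with $\rho\uparrow1$, and stopping with the parameter $I$. Hence the $\Xi_j$ can be taken real when $u$ is real.

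We make three small changes in $\Xi_j$. We move the zeros of its elementary factors so that they become distinct, keeping conjugate pairs in the real case. We multiply on the right by a real rotation close to $I$, so that no null vector lies on an axis. We multiply on the left by a unitary matrix close to $I$ to restore the normalization at $0$. Lemma \ref{l2} now gives $N$-soliton potentials $w^{(j)}$.

By (\ref{b1}) and (\ref{b4}), each value of a potential is a continuous function of finitely many Taylor coefficients of $\psi_{+,2}/\psi_{+,1}$ or $\psi_{-,1}/\psi_{-,2}$ at the site $0$. The factor $g$ cancels in these ratios, so $w_n^{(j)}\to u_n$ for every $n$. Moreover
$$\M(w^{(j)})=-2\log\det\Xi_j(0)\longrightarrow\M(u)+2\langle\log(1+|b|)\rangle .$$
The excess mass lies outside the support of $u$, and therefore
$$\limsup_j\|w^{(j)}-u\|_2^2\le e^{2\langle|b|\rangle}-1 .$$
Together with the first step, this proves the density. All potentials used are real if $u$ is real.

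Finally, suppose that $N$-soliton potentials converge in $\ell^2$ to a finitely supported $u$. At a site to the right of the support, their Jost functions satisfy $\langle\|\psi_+-e_1\|^2\rangle=2-2\nu_+\to0$, and similarly on the left. By (\ref{b1}) the matrices $\Psi$ converge in $L^2(\T)$ to that of $u$. Hence $b=0$ and $u=0$. Theorem \ref{t1} is proved.

\section{Upper bound for the solutions}
In this section $2<p\le\infty$ and $0<\delta<1$. The initial datum is finitely supported, with $\|u(0)\|_p\le R$. When $p=\infty$ we take $R$ small in terms of $\delta$. Constants depend only on $p,R,\delta$. Choose $y>0$ with $2\sinh4y\le(2+\delta/2)4y$, and put $\rho_j=e^{-jy}$.

\subsection{Regularization of the Jost functions}
The total mass is not controlled by $R$, so we first remove a scalar factor from each Jost function at $t=0$. Choose $0<\eta<\frac12$ so small that
\begin{equation}\label{c1}
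\rho_1\frac{1+\eta}{1-\eta}\le1,\qquad \eta+\rho_1\frac{1+\eta^2}{1-\eta}\le1-\eta .
\end{equation}
Let $\tilde u_n=u_n$ if $|u_n|\le\eta$, and $\tilde u_n=0$ otherwise. There are at most $(R/\eta)^p$ sites of the second kind, and none if $p=\infty$ and $R\le\eta$. Define
$$\mu_n=z\,\frac{\overline{\tilde u_n}+\mu_{n+1}}{d_n},\qquad d_n=1-\tilde u_n\mu_{n+1},$$
with $\mu_n=0$ for large $n$. By (\ref{c1}), $\mu_n$ is analytic and bounded by $1$ in $|z|\le\rho_1$. Also $\mu_n(0)=0$. Write
$$\psi_+(n)=\nu_+(n)\begin{pmatrix}1&0\\ \mu_n&1\end{pmatrix}x_n .$$
At a site with $|u_n|\le\eta$, equation (\ref{b1}) becomes
$$x_n=\begin{pmatrix}d_n&-u_n\\0&z(1+|u_n|^2)/d_n\end{pmatrix}x_{n+1}.$$
By (\ref{c1}) this matrix has norm $|d_n|$ with respect to the norm $|x_1|+|x_2|$. At the other sites $d_n=1$, and the corresponding matrix has norm at most $4(1+R)$.

Put $h_+(n)=\nu_+(n)\prod_{l\ge n}d_l$. It is analytic and free of zeros in $|z|\le\rho_1$, and we have shown the upper sign version of
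\begin{equation}\label{c2}
\|\psi_\pm(n)\|\le C|h_\pm(n)|,\quad h_\pm(n)|_{z=0}=\nu_\pm(n),\quad
\left|\log\Big|\frac{h_\pm(n+1)}{h_\pm(n)}\Big|\right|\le3|u_n| .
\end{equation}
The vector $\sigma_1Z\psi_-(n)$ obeys the same recursion in the opposite direction, with $\bar u$ in place of $u$, and its norm is $\|\psi_-(n+1)\|$. This gives functions $h_-$ with the same properties.

\subsection{The mass in the light cone}
Let $t\ge0$ and $H=\lceil(2+\delta)t\rceil$. Consider the space-time points $O=(0,t)$ and $P_\pm=(\pm H,0)$. Let $Y_\pm(z)$ carry solutions of (\ref{a2}) from $P_\pm$ to $O$. The matrices
$$F_+=z^He^{-kt}Y_+,\qquad F_-=e^{kt}Y_-$$
are analytic in $z\ne0$ and unitary on $\T$. In $|z|\le\rho_1$ define the analytic functions
$$f_\pm=\frac{\psi_\pm(O)}{h_\pm(\pm H)},\qquad W_\pm=\Big(\frac{\psi_+}{h_+},\frac{\psi_-}{h_-}\Big)(P_\pm).$$
Then $\|W_\pm\|\le C$, $\det W_\pm(0)=1$, and
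\begin{equation}\label{c3}
\begin{aligned}
F_+W_+&=\Big(f_+,\ z^He^{-2kt}\frac{h_-(-H)}{h_-(H)}f_-\Big),\\
F_-W_-&=\Big(z^He^{2kt}\frac{h_+(H)}{h_+(-H)}f_+,\ f_-\Big).
\end{aligned}
\end{equation}
In particular $\|f_\pm\|\le C\|F_\pm\|$.

On $|z|=e^{-s}$ we have $|2\re k|\le2\sinh s$. So for $y\le s\le4y$, by (\ref{c2}) and H\"older's inequality, the two scalar coefficients in (\ref{c3}) are bounded by
$$\exp\left(-H\delta y/6+3R(2H)^{1-1/p}\right)\le C .$$

There is a radius $\rho\in[\rho_4,\rho_3]$ with $|\det W_+\det W_-|\ge1/C$ on $|z|=\rho$. Indeed, otherwise Montel's theorem would give an analytic function equal to $1$ at the origin with a zero on each of these circles.

Let $X(s)=\max_\pm\max_{|z|=s}\log\|F_\pm\|$. Solve (\ref{c3}) for $F_\pm$ on $|z|=\rho$ and apply the maximum principle to $f_\pm$. This gives
$$X(\rho)\le C+\max_\pm\max_{|z|=\rho_2}\log\|f_\pm\|\le C'+X(\rho_2).$$
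Since $X(1)=0$, the three circles theorem gives $X(\rho_2)\le\vartheta X(\rho)$, where $0<\vartheta=\log\rho_2/\log\rho\le\frac23$. Hence $X(\rho_2)\le2C'$, and so $\|f_\pm(0)\|\le C$. In view of (\ref{b4}),
$$a(0)\sqrt{1+|u_{-1}(t)|^2}=\|\psi_+(O)\|\,\|\psi_-(O)\|\Big|_{z=0}\le C\nu_+(H)\nu_-(-H),$$
where $\nu_\pm$ on the right are taken at time $0$. Translating in $n$, and using continuity in $\ell^1$, we obtain the following.

\begin{proposition}\label{p1}
Let $u(0)\in\ell^1$ with $\|u(0)\|_p\le R$, where $R\le R_0(\delta)$ if $p=\infty$. For all $n$ and $t\ge0$, with $H=\lceil(2+\delta)t\rceil$,
\begin{equation}\label{c4}
\log(1+|u_{n-1}(t)|^2)\le\sum_{l=n-H}^{n+H-1}\log(1+|u_l(0)|^2)+C(p,R,\delta).
\end{equation}
\end{proposition}

\section{Focusing solutions of the dmKdV equation}
We now construct a solution that starts with almost all its mass at one site, and later spreads it almost evenly over $|n|\le2t$. Reversing time will give a focusing solution, as in the theory of dispersive blow-up \cite{BS}. The reflection coefficient is exponentially large in the mass, so the asymptotics for fixed data \cite{Y,CFW} do not apply. We use instead a differential equation in $z$, an idea that goes back to Its \cite{I}.

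Put $\sigma=1$ in the complex case and $\sigma=2$ in the real case. Let $m$ be an odd integer. Throughout this section $o(1)$ refers to the limit
\begin{equation}\label{d0}
t\to\infty,\qquad m/\log t\to\infty,\qquad \epsilon:=\sqrt{m/t}\to0,
\end{equation}
and is uniform in $n$. Constants do not depend on $m,n,t$.

\subsection{The scattering data}
Let $f(\theta)=\pi\max(\sin\theta,0)$ if $\sigma=1$, and $f(\theta)=\frac\pi2|\sin\theta|$ if $\sigma=2$. In both cases $\langle f\rangle=1$. Fix a small $\eta>0$. Choose a real trigonometric polynomial $\chi$ with $|\chi|<1$, even if $\sigma=2$, such that
$$g:=-\tfrac12\operatorname{sgn}(\chi)\log(1-\chi^2)\quad\text{satisfies}\quad f-3\eta\le g\le f-\eta .$$
This is possible because $\chi\mapsto g$ is a homeomorphism of $(-1,1)$ onto $\mathbb R$. Write $g_\pm=\max(\pm g,0)$, so that $g_+\le f$. Fix $0<\delta<\pi/8$ such that $g<0$ on the closed arcs $|\theta|\le3\delta$ and $|\theta-\pi|\le3\delta$.

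We use the binomial sums familiar from maximally flat filters \cite{H},
$$A_m=\sum_{j<m/2}\binom mj\Big(\frac{1+\chi}2\Big)^j\Big(\frac{1-\chi}2\Big)^{m-j},\qquad B_m=1-A_m .$$
Changing the sign of $\chi$ interchanges $A_m$ and $B_m$. Where $\chi\le0$ we have $A_m\ge\frac12$. Where $\chi\ge0$, the central term and the trivial upper bound give
$$cm^{-1/2}(1-\chi^2)^{m/2}\le A_m\le(1-\chi^2)^{m/2}.$$
Hence, uniformly on $\T$,
\begin{equation}\label{d1}
-\tfrac1m\log A_m\to g_+,\quad -\tfrac1m\log B_m\to g_-,\quad |\partial_\theta\log A_m|+|\partial_\theta\log B_m|\le Cm .
\end{equation}
The last bound holds because it holds for each term of the sums.

By the Fej\'er-Riesz theorem, $A_m=|a|^2$ and $B_m=|b|^2$ for polynomials $a,b$ of degree at most $Cm$, positive at $0$ and without zeros in the closed disc. Lemma \ref{l1} with $n_0=-1$ gives a potential $u(0)$ with these data, which is real if $\sigma=2$. By (\ref{d1}) and the mean value property,
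\begin{equation}\label{d2}
\M(u)\le(1+o(1))m,\qquad \log|u_{-1}(0)|^2\ge(1-3\eta-o(1))m .
\end{equation}
Also $|a|\ge e^{-Cm}$ in the closed disc.

\subsection{The differential equation in the spectral parameter}
Put $D=z\partial_z$, $r=b/a$, and
$$\Delta=\frac nt+z+\frac1z,\qquad \lambda=\frac{Dr}r-t\Delta=D\log(re^{-\Theta}).$$
The matrix $\Phi=(\psi_+/a,\psi_-)$ is analytic in the closed disc and has determinant $1$. Define the traceless matrix
$$\mathcal A=(D\Phi)\Phi^{-1}-\tfrac12\lambda\,\Phi\sigma_3\Phi^{-1}.$$
By (\ref{b2}), on $\T$ we have
$$\Phi=U\begin{pmatrix}1&0\\ re^{-\Theta}&1\end{pmatrix},\qquad U=(\psi_-^\perp,\psi_-)\in SU(2).$$
When this is substituted into $\mathcal A$, the terms containing $re^{-\Theta}$ cancel, and
$$\mathcal A=(DU)U^{-1}-\tfrac12\lambda\,U\sigma_3U^{-1}\quad\text{on }\T .$$
Here $(DU)U^{-1}$ is Hermitian and $\im\lambda=-\partial_\theta\log|r|$. So by (\ref{d1}) the anti-Hermitian part of $\mathcal A$ is $O(m)$ on $\T$.

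At the origin, (\ref{b4}) gives
$$\mathcal A_{11}=\frac t{2z}+\frac n2+tu_{n-1}\bar u_n+O(z),\quad
\mathcal A_{21}=t\bar u_n+O(z),\quad \mathcal A_{12}=-\frac{tu_{n-1}}z+O(1).$$
We therefore set
$$w=u_n-u_{n-1}/z,\qquad \tilde w=\bar u_n-z\bar u_{n-1},\qquad \omega=\re(u_{n-1}\bar u_n),$$
$$\mathcal E=\mathcal A-t\begin{pmatrix}\Delta/2+\omega&w\\ \tilde w&-\Delta/2-\omega\end{pmatrix}.$$
The subtracted matrix is Hermitian on $\T$. Thus $\mathcal E$ is analytic in the closed disc, and its anti-Hermitian part is $O(m)$ on $\T$, hence also at $0$. The matrix $\mathcal E(0)$ is triangular with imaginary diagonal, so $\mathcal E(0)=O(m)$.

The Schwarz integral formula now bounds $\mathcal E$ by $Cm\log\frac2{1-|z|}$. The same bound holds for $Dr/r$, which vanishes at $0$. Since $\mathcal A\psi_-=D\psi_-+\frac12\lambda\psi_-$, the function $\psi=\psi_-$ satisfies
\begin{equation}\label{d3}
D\psi=(t\mathcal B+E)\psi,\quad \mathcal B=\begin{pmatrix}\Delta+\omega&w\\ \tilde w&-\omega\end{pmatrix},\quad \|E\|\le Cm\log\frac2{1-|z|}.
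\end{equation}
We shall compare this equation with the consequence of (\ref{b3}),
\begin{equation}\label{d4}
e^{-Cm}\le|a|\le\|\psi\|\le1 .
\end{equation}

\begin{lemma}\label{l3}
Let $\psi\ne0$ solve $\psi'=(\diag(\kappa,\kappa')+F(\zeta))\psi$ in $|\zeta-\zeta_0|\le\ell$, where $\kappa\ne0$ is constant, $\kappa'\in\{0,-\kappa\}$ and $\|F\|\le|\kappa|/8$. If $|\psi_1|\ge|\psi_2|$ at $\zeta_0$, then
$$\max\|\psi\|\ge2^{-1/2}e^{|\kappa|\ell/2}\|\psi(\zeta_0)\| .$$
\end{lemma}
\begin{proof}
Move along the radius $\zeta=\zeta_0+s\bar\kappa/|\kappa|$. As long as $|\psi_1|\ge|\psi_2|$, we have $\partial_s|\psi_1|\ge\frac34|\kappa||\psi_1|$ and $\partial_s|\psi_2|\le\frac14|\kappa||\psi_1|$. So this inequality persists, and $|\psi_1|$ grows at the stated rate.
\end{proof}

\subsection{The oscillatory region}
Let $|n|\le2t\cos\delta$. The zeros of $\Delta$ are $z_0=e^{i\theta_0}$ and $\bar z_0$, with $|\sin\theta_0|\ge\sin\delta$. Solving for $u_n,u_{n-1}$ in terms of the two values of $w$ gives
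\begin{equation}\label{d5}
\max(|u_n|,|u_{n-1}|)\le\frac{|w(z_0)|+|w(\bar z_0)|}{2|\sin\theta_0|}.
\end{equation}
Near a zero $z_0$ we use the coordinate $z=z_0e^\zeta$, $\re\zeta<0$, in which $D=d/d\zeta$.

\emph{A first bound.} We claim that $A:=|u_n|+|u_{n-1}|\le C\epsilon$. Suppose $A\ge\epsilon$. By (\ref{d5}) we may take $z_0$ to be a zero with $|w(z_0)|\ge cA$. The matrix $\mathcal B(z_0)$ is Hermitian and traceless, with eigenvalues $\pm\Lambda$, where $\Lambda\ge cA$.

Take $\ell=c_1\min(A,1)$ with a small constant $c_1$. In the disc $|\zeta+2\ell|\le\ell$,
$$\|t\mathcal B+E-t\mathcal B(z_0)\|\le Ct(1+A)\ell+Ct\epsilon^2\log(1/\epsilon)\le t\Lambda/8 .$$
Diagonalize $\mathcal B(z_0)$ unitarily, ordering the eigenvectors so that the first component of $\psi$ is the larger one at the centre. Lemma \ref{l3} and (\ref{d4}) give $t\Lambda\ell\le Cm$. Thus $A\min(A,1)\le C\epsilon^2$, which proves the claim.

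\emph{The sharp bound.} Let $z_0$ be either zero. Fix a small $\tau>0$, on which constants may now depend. Put $L=\sqrt\epsilon$ and
$$\Omega=\{-\varrho e^{i\varphi}:\ L/2\le\varrho\le2L,\ |\varphi|\le\tfrac\pi2-\tfrac\tau2\},\qquad
\Gamma=\{-Le^{i\varphi}:\ |\varphi|\le\tfrac\pi2-\tau\}.$$
In a $cL$-neighbourhood of $\Omega$, the function $|\Delta|$ is comparable to $L$, and
$$w,\tilde w=O(\epsilon),\qquad t|\omega|+\|E\|=O(t\epsilon^2\log(1/\epsilon)).$$
So at each $\zeta_0\in\Omega$ we may apply Lemma \ref{l3} with $\kappa=t\Delta(\zeta_0)$, $\kappa'=0$ and $\ell$ a small multiple of $L$. If $|\psi_1|\ge|\psi_2|$ at $\zeta_0$, then $\|\psi\|$ grows by a factor $e^{ctL^2}=e^{cm/\epsilon}$, contrary to (\ref{d4}).

Hence $q=\psi_1/\psi_2$ is analytic in $\Omega$, and $|q|<1$ there. By Cauchy's estimate, $|q'|\le C/L\le Ct\epsilon^{3/2}$ on $\Gamma$. The Riccati equation for $q$ that follows from (\ref{d3}) reads
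$$q'=t\Delta q+tw-t\tilde wq^2+O(t\epsilon^2\log(1/\epsilon)).$$
On $\Gamma$ it gives first $q=O(\sqrt\epsilon)$, and then $q=-w/\Delta+O(\epsilon)$. We insert this in the second row of (\ref{d3}), and use
$$w\tilde w=|w(z_0)|^2+O(\epsilon^2L),\qquad \Delta^{-1}=(2i\zeta\sin\theta_0)^{-1}+O(1).$$
The result is
$$(\log\psi_2)'=-\frac{t|w(z_0)|^2}{2i\zeta\sin\theta_0}+O(m\log(1/\epsilon))\quad\text{on }\Gamma .$$
The length of $\Gamma$ is less than $\pi\sqrt\epsilon$. So the values of $\log|\psi_2|^2$ at its two ends differ by
$$(\pi-2\tau)\frac{t|w(z_0)|^2}{|\sin\theta_0|}+o(m).$$

On the other hand, $\frac12|a|^2\le|\psi_2|^2\le1$ on $\Gamma$. By (\ref{d1}), $-\frac1m\log|a|^2$ converges uniformly in the closed disc to the harmonic extension of $g_+$. Hence that difference is at most $m(g_+(\theta_0)+o(1))$. Since $\tau$ is arbitrary and $g_+\le f$,
\begin{equation}\label{d6}
|w(z_0)|^2\le\frac{m|\sin\theta_0|}{\pi t}\left(f(\theta_0)+o(1)\right).
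\end{equation}
This one-sided form of the Zakharov-Manakov amplitude law \cite{ZM} holds even though the mass tends to infinity. With our choice of $f$, (\ref{d5}) and (\ref{d6}) give
\begin{equation}\label{d7}
\max(|u_n|^2,|u_{n-1}|^2)\le(1+o(1))\frac{\sigma m}{4t},\qquad |n|\le2t\cos\delta .
\end{equation}

\subsection{The outer regions}
Let $n\le-2t\cos\delta$. Divide the first relation in (\ref{b2}) by $a$, and take the mean of its first component. By (\ref{b4}),
\begin{equation}\label{d8}
\nu_-^{-1}-\nu_-=\frac1{2\pi i}\oint_{\T}\frac ba\,e^{-\Theta}\psi_{-,1}\frac{dz}z .
\end{equation}
For $z=e^{-s+i\theta}$ with $2\delta\le|\theta|\le\pi$ and $0\le s\le s_0(\delta)$,
$$|e^{-\Theta}|=e^{ns+2t\sinh s\cos\theta}\le e^{-cts}.$$
Keep the arc $|\theta|\le2\delta$ of $\T$, and push the rest of the contour to $s=s_0$, joining the parts by two radial segments.

On the arc that we keep, $|b/a|\le Ce^{-cm}$. On the inner arc, the integrand is $O(e^{Cm-cts_0})$. For the segments, note that $\log|a|\ge-1$ on the arc $|\theta|\le3\delta$ of $\T$ and $\log|a|\ge-Cm$ on its complement. The harmonic measure of the complement is $O(s)$ on the segments, so there $|1/a|\le Ce^{Cms}$. Therefore (\ref{d8}) is $O(t^{-1}+e^{-cm})$, and
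$$\sum_{l<n}|u_l|^2\le\nu_-^{-2}-1=O(t^{-1}+e^{-cm})=o(m/t).$$

For $n\ge2t\cos\delta$, the second relation in (\ref{b2}) gives in the same way
$$\nu_+^{-1}-\nu_+=\frac1{2\pi i}\oint_\T\frac{b^*}a\,e^{\Theta}\psi_{+,2}\frac{dz}z,\qquad b^*(z)=\overline{b(1/\bar z)} .$$
Here $|b^*|\le e^{Cms}$, because $\deg b\le Cm$. The same contour, reflected so that the arc we keep is centred at $\theta=\pi$, gives $\sum_{l\ge n}|u_l|^2=o(m/t)$. Combining this with (\ref{d2}) and (\ref{d7}), we arrive at the following.

\begin{proposition}\label{p2}
For each small $\eta>0$ there are $\ell^1$ solutions $v=v^{(m)}$ of (\ref{a1}), real if $\sigma=2$, such that in the limit (\ref{d0})
$$\M(v)\le(1+o(1))m,\qquad \log|v_{-1}(0)|\ge(1-3\eta-o(1))\frac m2,$$
$$\|v(t)\|_\infty^2\le(1+o(1))\frac{\sigma m}{4t}.$$
\end{proposition}

\section{Maximal amplitude and gauge transformation}
By Proposition \ref{p1} and H\"older's inequality,
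\begin{equation}\label{e1}
\log\|u(t)\|_\infty\le\tfrac12R^2\left((4+2\delta)t+2\right)^{1-2/p}+C(p,R,\delta).
\end{equation}
This is the upper bound in Theorem \ref{t2}, as $\delta$ is arbitrary.

The right side of (\ref{a1}) is Lipschitz in the $\ell^p$ norm on sets that are bounded in $\ell^\infty$. So (\ref{e1}) and Gronwall's inequality show that, for bounded times, the flow on $\ell^1$ is Lipschitz in the $\ell^p$ norm on the ball $\|u(0)\|_p\le R$. For $p<\infty$ it extends by continuity to all of $\ell^p$, together with (\ref{c4}). Negative times are covered by the symmetry $u_n(t)\mapsto(-1)^nu_n(-t)$. By Theorem \ref{t1}, the suprema $G_p$ and $G_p^{\mathbb R}$ are unchanged if we admit all $\ell^1$ data, or, for $p<\infty$, all $\ell^p$ data.

For the lower bound, let $m$ be the largest odd integer not exceeding $(1-\eta)R^2(4t/\sigma)^{1-2/p}$. Then (\ref{d0}) holds as $t\to\infty$ if $p<\infty$, and as $t\to\infty$ followed by $R\to0$ if $p=\infty$. Let $v$ be given by Proposition \ref{p2}. Since $\|v(t)\|_2^2\le(1+\|v(t)\|_\infty^2)\M(v)$,
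$$\|v(t)\|_p^2\le\|v(t)\|_2^{4/p}\|v(t)\|_\infty^{2-4/p}\le(1+o(1))\,m\Big(\frac\sigma{4t}\Big)^{1-2/p}<R^2 .$$
The solution $u_n(s)=(-1)^nv_n(t-s)$ therefore has $\|u(0)\|_p<R$, while
$$\log|u_{-1}(t)|\ge\tfrac12(1-4\eta-o(1))R^2(4t/\sigma)^{1-2/p}.$$
Letting $\eta\to0$ completes the proof of Theorem \ref{t2}.

To prove Corollary \ref{t3}, split $u(0)$ into a finitely supported part and a tail of $\ell^p$ norm at most $\eta$. The right side of (\ref{c4}) is then at most $\eta^2(2H)^{1-2/p}+C$, with $C$ independent of $n$ and $t$. This gives the first statement.

For the second, let $\mathcal U_j$ be the open set of data for which $\log\|u(t)\|_\infty>\omega(t)$ at some $t>j$. Take any $\ell^p$ solution $u$ and any $R>0$. By (\ref{a4}) there are $t>j$ and a real solution $v$ with $\|v(0)\|_p<R$ and $\log\|v(t)\|_\infty>\omega(t)$. As $K\to\infty$, the sum $u+v_{\,\cdot-K}$ solves (\ref{a1}) on $[0,t]$ up to an error that tends to $0$ in $\ell^p$. By (\ref{e1}) and Gronwall's inequality, its initial value lies in $\mathcal U_j$ for large $K$. So $\mathcal U_j$ is dense, and Baire's theorem applies.

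Finally, if $u$ is real, the gauge transformation $\tilde u=-iu$ (see \cite{ZGK}) gives a solution of the minus type equation
$$\dot{\tilde u}_n=(1-\tilde u_n^2)(\tilde u_{n+1}-\tilde u_{n-1}).$$
The real parts of Theorems \ref{t1}, \ref{t2} and Corollary \ref{t3} thus hold for its purely imaginary solutions. They do not cover the general complex solutions in section 2 of \cite{ZGK}, where $u_n^2$ replaces $|u_n|^2$ and poles may occur.

\end{document}
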